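\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Fitt{\operatorname{Fitt}}
\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\red{\mathrm{red}}
\def\rmH{\mathrm{H}}
\def\calO{\mathcal{O}}
\def\fka{\mathfrak a}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fkP{\mathfrak P}

\title[Arf rings and finite equivalence relations]{Arf rings and quotients by finite equivalence relations}
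\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem conjectured by O. Zariski, a one-dimensional ring is Arf exactly when it is the quotient of its normalization by the induced equivalence relation. We complete this to a Galois correspondence: every finite equivalence relation on a Dedekind ring comes from a unique locally Arf subring. The proof gives a descent theorem in all dimensions, which extends finite flat descent to relations with torsion. We then show that, in characteristic zero, the quotient of a quasi-projective scheme by a finite equivalence relation exists near a point as soon as it exists formally at that point. Together, these results answer a question of J. Koll\'ar affirmatively for normal quasi-projective surfaces. We also determine all the affine schemes of finite type for which the answer is affirmative.
\end{abstract}

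\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

{\it Arf rings} originate in the work of C. Arf \cite{Arf} on multiplicity sequences of curves, and owe their present form to J. Lipman \cite{L}. Let $A$ be a Noetherian semi-local ring whose localizations at maximal ideals are Cohen-Macaulay of dimension one. It is Arf if each integrally closed ideal $I$ containing a non-zerodivisor satisfies $I^2=aI$ for some $a\in I$. O. Zariski conjectured that this happens exactly when $A$ equals its {\it strict closure}
$$
A^*=\{x\in\overline A\mid x\otimes 1=1\otimes x \text{ in } \overline A\otimes_A\overline A\}.
$$
Lipman proved the conjecture for rings containing a field, and the general case is \cite[Theorem 4.4]{CCC}. The paper \cite{CCC} also began the search for a theory in higher dimension, by way of weakly Arf and strictly closed rings; see \cite{EG, EGI, I} for later work.

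Geometrically, $\Spec A^*$ is the quotient of $\Spec\overline A$ by the equivalence relation $\Spec(\overline A\otimes_A\overline A)$; see \cite[Example 16]{K}. Zariski's conjecture therefore says which rings can be rebuilt from their normalizations by gluing. It starts from a ring, and does not say which gluing data produce one. That is the problem studied here, in dimension one and beyond.

\begin{defn}\label{rel}
Let $S$ be an algebra over a ring $k$, let $J$ be an ideal of $S\otimes_kS$, and set $C=(S\otimes_kS)/J$. We call $R=\Spec C$ {\it an equivalence relation on $S$} if $R(T)$ is an equivalence relation on $\Hom_k(S,T)$ for every $k$-algebra $T$. It is {\it finite} if $C$ is a finitely generated $S$-module. Its {\it ring of invariants} is
$$
S^R=\{s\in S\mid s\otimes1=1\otimes s\text{ in }C\},
$$
and $R$ is {\it effective} if the map $S\otimes_{S^R}S\to C$ is bijective.
\end{defn}

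There are two basic questions about a finite equivalence relation. The first is whether it has {\it a geometric quotient}, that is, whether $S$ is module-finite over $S^R$. The second is whether it is effective. Both answers are affirmative when $C$ is locally free \cite[Expos\'e V]{SGA3}, but the relation attached to a nontrivial normalization is never locally free.

Less is known without flatness. C. Raicu found a finite equivalence relation on $k[x,y]$ that is not effective, and proved that toric relations on affine toric varieties are effective \cite{R}; see \cite{V} for a related failure of descent. J. Koll\'ar proved that geometric quotients exist for schemes of finite type over a field of positive characteristic \cite[Theorem 6]{K}, and J. Witaszek reduced mixed characteristic to characteristic zero \cite{W}. In characteristic zero, Koll\'ar constructed quotients by reduced relations in low dimensions \cite[Section 4]{K}. He also gave relations, transitive only on geometric points, that have no quotient \cite[Section 2]{K}. He then asked whether every finite equivalence relation in the scheme-theoretic sense has a geometric quotient \cite[Question 8]{K}. Nonreduced relations are essential for Arf rings: the reduced relation attached to a cusp is just the diagonal.

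\medskip

The results and the plan of the paper are as follows. After the preliminaries of Section \ref{sec2}, we prove in Section \ref{sec3} that flatness can be replaced by a much weaker condition. A module is {\it diagonalizable} if it has a Smith normal form locally. Over a domain, this means that its nonzero Fitting ideals are invertible.

\begin{thm}[Theorem \ref{descent}]\label{A}
Let $R=\Spec C$ be a finite equivalence relation on a Noetherian ring $S$, and set $A=S^R$. Suppose that the $S$-module $C$ is diagonalizable. Then $S$ is module-finite over $A$, the relation $R$ is effective, the Amitsur complex
$$
0\to A\to S\to S\otimes_AS\to S\otimes_AS\otimes_AS\to\cdots
$$
is exact, and finitely generated projective modules descend along $A\to S$.
\end{thm}

The hypothesis is automatic over {\it a Dedekind ring}, by which we mean a finite product of Dedekind domains that are not fields. In Section \ref{sec4} we deduce the following, where {\it locally Arf} means that the localizations at maximal ideals are Arf.

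\begin{thm}[Theorem \ref{galois}]\label{B}
Let $S$ be a $k$-algebra that is a Dedekind ring. The maps $R\mapsto S^R$ and $A\mapsto\Spec(S\otimes_AS)$ are mutually inverse bijections between the finite equivalence relations on $S$ and the locally Arf $k$-subalgebras over which $S$ is module-finite.
\end{thm}

The same section gives a condition, in any dimension, under which the strict closure is joined to $\overline A$ by a tower of stable ideals and inherits the Cohen-Macaulay property from $\overline A$; see Corollary \ref{tower}.

Sections \ref{sec5} and \ref{sec6} treat arbitrary dimension in characteristic zero. Here it suffices that $R$ be an equivalence relation on geometric points. We say that {\it the formal quotient exists at $x$} if the completed semi-local ring of the equivalence class of $x$ is module-finite over its ring of invariants. This condition is clearly necessary for a quotient to exist near $x$, and we show that it is sufficient.

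\begin{thm}[Theorem \ref{algebraization}]\label{C}
Let $X$ be a quasi-projective scheme over a field of characteristic zero, and let $R$ be a finite set-theoretic equivalence relation on $X$, with any scheme structure. Let $U$ be the set of points at which the formal quotient exists. Then $U$ is an invariant open subset, the geometric quotient $U/R$ exists as a scheme, and $X\setminus U$ is either empty or of positive dimension.
\end{thm}

The last assertion allows us to ignore the closed points. At the other points of a normal surface, Theorem \ref{B} supplies the quotient. This leads, in Section \ref{sec7}, to the following answer to Koll\'ar's question.

\begin{thm}[Theorems \ref{surfaces} and \ref{classification}]\label{D}
Let $X$ be a quasi-projective scheme over a field of characteristic zero, and consider the following conditions:
\begin{enumerate}[$(1)$]
\item $\edim\calO_{X,x}\le1$ for every non-closed point $x\in X$.
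\item Every finite equivalence relation on $X$ has a geometric quotient.
\end{enumerate}
Then $(1)\Rightarrow(2)$, and the converse holds if $X$ is affine. In particular, $(2)$ holds for every normal quasi-projective surface.
\end{thm}

Several ideas in the proofs come from earlier work. The inductive step of Section \ref{sec3} is modelled on Arf's construction, and on the description of a blow-up by an annihilator in \cite[Lemma 4.7]{L} and \cite[Lemma 4.3]{CCC}. Here it is carried out on the relation itself, before any subring is known to exist. Section \ref{sec6} follows Koll\'ar's plan of normalizing and inducting on dimension \cite[Section 4]{K}, and uses norms as in \cite[Expos\'e V]{SGA3}. That a derivation can obstruct a quotient is visible in \cite[Examples 9 and 10]{K}. The converse in Theorem \ref{D} uses a nontrivial Amitsur cocycle, as Raicu's example does.

All rings are commutative. We write $\overline A$ for the integral closure of $A$ in its total ring of fractions, $\edim$ for embedding dimension, and $\Fitt_i(M)$ for the Fitting ideals of $M$. Unadorned products and tensor products are over $k$. In Sections \ref{sec2}--\ref{sec4} the base ring $k$ is arbitrary, and may be taken to be $\mathbb Z$.

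\section{Basic properties of equivalence relations}\label{sec2}

This section fixes the language of descent. Let $S$ be a Noetherian $k$-algebra, and let $C=(S\otimes S)/J$. For $0\le j\le n$, let $\iota_j:S\to S^{\otimes(n+1)}$ be the inclusion of the $j$-th factor. Let $J_{ij}$ be the ideal generated by the image of $J$ under $(\iota_i,\iota_j)$. Then $R=\Spec C$ is an equivalence relation if and only if
$$
J_{00}=0,\qquad J_{01}=J_{10},\qquad J_{02}\subseteq J_{01}+J_{12}.
$$

Suppose that this holds and that $R$ is finite. We set $C^n=S^{\otimes(n+1)}/\sum_{i,j}J_{ij}$, regarded as an $S$-module through $\iota_0$. Each map $\{0,\dots,m\}\to\{0,\dots,n\}$ induces a homomorphism $C^m\to C^n$; in particular, $C^\bullet$ is a cosimplicial ring. Since $\sum_{i,j}J_{ij}=\sum_jJ_{0j}$, the module $C^n$ is the $n$-th tensor power of $C$ over $S$.

\begin{defn}
{\it An $R$-bundle} is a cosimplicial $C^\bullet$-module $P^\bullet$ such that $P=P^0$ is finitely generated and projective, and the map $C^n\otimes_{\iota_j,S}P\to P^n$ is bijective for all $n$ and $j$. We write $\rmH^i(R,P)$ for the cohomology of the associated complex, and $P^R$ for $\rmH^0(R,P)$.
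\end{defn}

When $C=S\otimes_AS$, the complex of $C^\bullet$ is the Amitsur complex, and an $R$-bundle is a finitely generated projective module with a descent datum. The flat case is classical.

\begin{prop}[{\cite[Tags 03BM, 023M, 023N]{St}}]\label{flat}
Suppose that $C$ is locally free over $S$, and set $A=S^R$. Then $S$ is a faithful finite locally free $A$-module, and $R$ is effective. For each $R$-bundle $P$, one has $P=S\otimes_AP^R$ and $\rmH^i(R,P)=0$ for $i>0$.
\end{prop}

To reduce to this case we need ideals that respect $R$.

\begin{lem}\label{fitting}
If $I$ is a Fitting ideal of the $S$-module $C$, then the ideal $\iota_j(I)C^n$ does not depend on $j$.
\end{lem}

\begin{proof}
It suffices to treat $n=1$. We have
$$
C^2=S^{\otimes3}/(J_{01}+J_{02})=S^{\otimes3}/(J_{01}+J_{12}).
$$
Regard $C^2$ as a $C$-module through the indices $0,1$. It is then the base change of the $S$-module $C$ along $\iota_0$, and also along $\iota_1$. Fitting ideals commute with base change, whence $\iota_0(I)C=\iota_1(I)C$.
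\end{proof}

The following terminology is adapted from \cite{HL}.

\begin{defn}
A finitely generated $S$-module $M$ is {\it diagonalizable} if, for each $\p\in\Spec S$, there are $a_1,\dots,a_r\in S_\p$ with $a_1\mid a_2\mid\cdots\mid a_r$ and $M_\p\cong\bigoplus_iS_\p/(a_i)$. Units and zero are allowed. We call $R$ {\it diagonalizable} if $C$ is.
\end{defn}

\begin{rem}\label{diag}
Projective modules are diagonalizable. If $\edim S_\p\le1$ for every $\p$, then each $S_\p$ is a principal ideal ring, and all finitely generated modules are diagonalizable.

Over a domain, $M$ is diagonalizable if its nonzero Fitting ideals are invertible, and conversely. Indeed, let $\Phi\ne0$ be a presentation matrix over $S_\p$. Some entry $a$ generates the ideal of entries, so $\Phi$ is equivalent to $(a)\oplus\Phi'$. The ideals of minors satisfy $\mathrm I_{t+1}(\Phi)=a\,\mathrm I_t(\Phi')$, and we can continue with $\Phi'$.
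\end{rem}

\section{A descent theorem without flatness}\label{sec3}

We split a diagonalizable relation into a flat part and a part with fewer generators.

\begin{setting}\label{split}
Let $R=\Spec C$ be a diagonalizable finite equivalence relation on a Noetherian ring $S\ne0$. Let $r\ge1$ be the least integer such that every $C_\p$ is generated by $r$ elements, and let $I=\Fitt_{r-1}(C)$. We set
$$
S_0=S/I,\quad C_0=C/IC,\qquad S_1=S/(0:_SI),\quad C_1=C/(0:_CI).
$$
\end{setting}

\begin{lem}\label{key}
The following hold.
\begin{enumerate}[$(1)$]
\item $R_0=\Spec C_0$ is a finite locally free equivalence relation on $S_0$, and $C_0^n=C^n/IC^n$.
\item $R_1=\Spec C_1$ is a diagonalizable finite equivalence relation on $S_1$, and $C_1^n=C^n/(0:_{C^n}I)$. The module $C_1$ is locally generated by $r-1$ elements.
\item $I$ is a projective $S_1$-module of rank one. If $P^\bullet$ is an $R$-bundle, then $P^\bullet/IP^\bullet$ is an $R_0$-bundle and $IP^\bullet$ is an $R_1$-bundle.
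\end{enumerate}
\end{lem}

\begin{proof}
We first compute after localizing at a prime of $S$. Inserting zero summands if necessary, we may write
$$
C\cong\bigoplus_{i=1}^rS/(ab_i),\qquad 1=b_1\mid b_2\mid\cdots\mid b_r.
$$
Then $I=(a)\cong S_1$, and $C_0$ is free over $S_0$. Because $(ab_i):a=(b_i)+(0:a)$, we get $C_1\cong\bigoplus_{i\ge2}S_1/b_iS_1$.

The $n$-th tensor power $C^n$ is the direct sum of the modules $S/(ab_{\min(i_1,\dots,i_n)})$. Its quotient by $0:_{C^n}a$ is the direct sum of the modules $S_1/b_{\min(i_1,\dots,i_n)}S_1$, which is the $n$-th tensor power of $C_1$. Moreover, multiplication by $a$ identifies this quotient with $aC^n$. Returning to the global situation, we conclude that the natural maps
\begin{equation}\label{powers}
C_1^{\otimes_{S_1}n}\to C^n/(0:_{C^n}I),\qquad I\otimes_{S_1}C^n/(0:_{C^n}I)\to IC^n
\end{equation}
are bijective.

$(1)$ By Lemma \ref{fitting}, $R_0$ is the restriction of $R$ to $\Spec S_0$, and the assertion follows.

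$(2)$ Lemma \ref{fitting} shows that every structure map $C^m\to C^n$ extends $IC^m$ to $IC^n$. It therefore sends $0:_{C^m}I$ into $0:_{C^n}I$. In particular, $C_1=(S_1\otimes S_1)/J'$ for some ideal $J'$, and $J'$ is reflexive and symmetric. By \eqref{powers},
$$
C^2/(0:_{C^2}I)=S_1^{\otimes3}/(J'_{01}+J'_{02}).
$$
The structure map from $C_1$ to this ring given by the indices $1,2$ shows that $J'_{12}\subseteq J'_{01}+J'_{02}$. This is transitivity. The remaining assertions were verified above.

$(3)$ We have seen that $I$ is locally isomorphic to $S_1$, and the claim about $P^\bullet/IP^\bullet$ is clear. The cosimplicial module $IP^\bullet$ is a $C_1^\bullet$-module, and $IP\cong I\otimes_SP$ is projective over $S_1$. By \eqref{powers}, the map $C_1^n\otimes_{\iota_j,S_1}I\to IC^n$ is bijective for $j=0$. Permuting the indices shows that it is bijective for all $j$. Tensoring with the projective module $P$ gives $C_1^n\otimes_{\iota_j,S_1}IP\cong IP^n$.
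\end{proof}

Effective descent is a formal consequence of the vanishing of cohomology.

\begin{lem}\label{formal}
Suppose that every $R$-bundle $P$ is generated by $P^R$ and has $\rmH^1(R,P)=0$. Set $A=S^R$. Then $P\mapsto P^R$ and $M\mapsto S\otimes_AM$ are mutually inverse equivalences between $R$-bundles and finitely generated projective $A$-modules.
\end{lem}

\begin{proof}
Finitely many invariant generators of $P$ give an exact sequence $0\to K\to S^{\oplus m}\to P\to0$ of $R$-bundles. The modules $\Hom_{C^n}(P^n,K^n)$ form an $R$-bundle, and the vanishing of its $\rmH^1$ shows that the sequence splits as a sequence of $R$-bundles. Hence $P=eS^{\oplus m}$ for an idempotent matrix $e$ over $A$. Then $P^R=eA^{\oplus m}$ and $P=S\otimes_AP^R$. Conversely, $(S\otimes_AM)^R=M$ for every direct summand $M$ of a finite free $A$-module.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{thm}\label{descent}
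Let $R=\Spec C$ be a diagonalizable finite equivalence relation on a Noetherian ring $S$, and set $A=S^R$. Then the following hold.
\begin{enumerate}[$(1)$]
\item $\rmH^i(R,P)=0$ for every $R$-bundle $P$ and every $i>0$.
\item The functor $M\mapsto S\otimes_AM$ is an equivalence from finitely generated projective $A$-modules to $R$-bundles, with inverse $P\mapsto P^R$.
\item $S$ is a finitely generated $A$-module.
\item $R$ is effective.
\end{enumerate}
\end{thm}

\begin{proof}
We induct on the number of local generators of $C$, the case $S=0$ being trivial. In Setting \ref{split}, the four assertions hold for $R_0$ by Proposition \ref{flat}, and for $R_1$ by induction. Write $A_0=S_0^{R_0}$ and $A_1=S_1^{R_1}$.

$(1)$, $(2)$ The exact sequence
$$
0\to IP^\bullet\to P^\bullet\to P^\bullet/IP^\bullet\to0
$$
and Lemma \ref{key} give $(1)$. They also show that $P^R\to(P/IP)^{R_0}$ is surjective. Since $IP$ and $P/IP$ are generated by their invariants, so is $P$. Thus Lemma \ref{formal} gives $(2)$.

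Take $P=S$, and set $\fka=I\cap A=I^{R_1}$. The preceding argument and assertion $(2)$ for $R_1$ show that
\begin{equation}\label{ideal}
A/\fka=A_0,\qquad \fka\text{ is projective of rank one over }A_1,\qquad \fka\otimes_{A_1}S_1\cong I.
\end{equation}

$(3)$ Choose $s_1,\dots,s_m\in S$ whose images generate $S_1$ over $A_1$. Then $I=\sum_j\fka s_j\subseteq\sum_jAs_j$. As $S/I$ is finitely generated over $A/\fka$, the assertion follows.

$(4)$ The map $\varphi:S\otimes_AS\to C$ is surjective. Modulo $\fka$ it becomes the isomorphism $S_0\otimes_{A_0}S_0\to C_0$. It remains to show that $\varphi$ is injective on $\fka(S\otimes_AS)$. Consider
$$
\theta:S_1\otimes_{A_1}\fka\otimes_{A_1}S_1\to\fka(S\otimes_AS),\qquad s\otimes a\otimes t\mapsto sa\otimes t=s\otimes at.
$$
The first expression shows that the formula is well defined in $s$ and is $A_1$-balanced between $s$ and $a$. The second does the same for $t$. The map $\theta$ is surjective, and $\varphi\theta$ is the composite of the isomorphisms
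$$
S_1\otimes_{A_1}\fka\otimes_{A_1}S_1\cong\fka\otimes_{A_1}C_1\cong I\otimes_{S_1}C_1\cong IC
$$
given by $(4)$ for $R_1$, by \eqref{ideal}, and by \eqref{powers}. Hence $\varphi$ is injective on the image of $\theta$.
\end{proof}

\section{Arf rings as quotients}\label{sec4}

In this section we identify the rings that Theorem \ref{descent} produces, beginning with dimension one.

\begin{thm}\label{galois}
Let $S$ be a $k$-algebra that is a Dedekind ring. The maps $R\mapsto S^R$ and $A\mapsto\Spec(S\otimes_AS)$ are mutually inverse bijections between the finite equivalence relations on $S$ and the locally Arf $k$-subalgebras over which $S$ is module-finite.
\end{thm}

\begin{proof}
Let $A$ be any subalgebra over which $S$ is module-finite. It is reduced, it is Noetherian by the Eakin--Nagata theorem, and its maximal ideals have height one. Minimal primes of $S$ contract to minimal primes of $A$. Hence $\overline A\subseteq S$, and $S$ is torsion-free, and so faithfully flat, over the Dedekind ring $\overline A$.

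By flat descent, an element $s\in S$ with $s\otimes1=1\otimes s$ in $S\otimes_AS$ lies in $\overline A$. Faithful flatness also shows that $\overline A\otimes_A\overline A\to S\otimes_AS$ is injective. The ring of invariants of $\Spec(S\otimes_AS)$ is therefore $A^*$. By \cite[Lemma 4.1 and Theorem 4.4]{CCC}, one has $A=A^*$ if and only if $A$ is locally Arf.

Now let $R$ be a finite equivalence relation, and set $A=S^R$. By Remark \ref{diag} and Theorem \ref{descent}, $S$ is module-finite over $A$ and $R=\Spec(S\otimes_AS)$. Hence $A=A^*$, and $A$ is locally Arf. Conversely, a locally Arf subalgebra is the ring of invariants of its relation, by the previous paragraph.
\end{proof}

Zariski's conjecture concerns exactness of the Amitsur complex at its first term. The rest of the complex follows, and so does descent.

\begin{cor}
Let $A$ be a reduced Noetherian ring whose maximal ideals have height one, and suppose that $\overline A$ is module-finite over $A$. The following conditions are equivalent.
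\begin{enumerate}[$(1)$]
\item $A$ is locally Arf.
\item The complex $0\to A\to\overline A\to\overline A\otimes_A\overline A\to\cdots$ is exact.
\item Base change is an equivalence from finitely generated projective $A$-modules to finitely generated projective $\overline A$-modules with descent data.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems \ref{descent} and \ref{galois} show that $(1)$ implies $(2)$ and $(3)$. Each of $(2)$ and $(3)$ implies $A=A^*$, since $A^*$ is the endomorphism ring of the trivial descent datum of rank one.
\end{proof}

\begin{ex}
Let $S=k[t]$ over a field $k$, and let
$$
C=k[t,u]/(u^4-t^4,\ u^6-t^6,\ u^7-t^7).
$$
The ideal of relations equals $(u^4-t^4)+t^4(u^2-t^2,u^3-t^3)$. Thus $r=4$, $I=(t^4)$, and $C_1=k[t,u]/(u^2-t^2,u^3-t^3)$. We get $A_0=k$ and $A_1=k[t^2,t^3]$, so that $S^R=k+t^4k[t^2,t^3]$. This is the Arf closure of $k[t^4,t^6,t^7]$.
\end{ex}

In higher dimension, the strict closure need not be Cohen-Macaulay even when $A$ and $\overline A$ both are; see \cite[Section 4]{EGI}. Under the next hypothesis, which always holds in dimension one, it retains the structure of an Arf ring.

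\begin{cor}\label{tower}
Let $A$ be a Noetherian domain such that $\overline A$ is module-finite over $A$. Suppose that each nonzero Fitting ideal of the $A$-module $\overline A$ generates an invertible ideal of $\overline A$. Then the following hold.
\begin{enumerate}[$(1)$]
\item There is a chain of rings $A^*=B_0\subseteq B_1\subseteq\cdots\subseteq B_n=\overline A$ with $B_{i+1}=\fka_i:\fka_i$, where $\fka_i$ is an integrally closed ideal of $B_i$ that is invertible as an ideal of $B_{i+1}$.
\item $\depth_{A_\p}(A^*)_\p\ge\depth_{A_\p}\overline A_\p$ for every $\p\in\Spec A$. In particular, $A^*$ is Cohen-Macaulay if $\overline A$ is a Cohen-Macaulay $A$-module.
\end{enumerate}
\end{cor}

\begin{proof}
Set $S=\overline A$. By Remark \ref{diag}, $C=S\otimes_AS$ is diagonalizable; it has rank one, and its ring of invariants is $B_0=A^*$. Use Setting \ref{split}. If $I=0$, then $C=S$ and $B_0=S$. Otherwise $S_1=S$, and we let $B_1=A_1$ and $\fka_0=\fka$ be as in \eqref{ideal}. The ideal $\fka$ is invertible in $B_1$, so $B_1=\fka:\fka$. It is integrally closed, being contracted from an invertible ideal of the normal ring $S$. Repeating this with $R_1$ proves $(1)$.

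For $(2)$, take depths over $A_\p$, and set $t=\depth B_1$. As $\fka$ is projective over $B_1$, we have $\depth B_1/\fka\ge t-1$. The composite $B_0/\fka\to B_1/\fka\to S/I$ splits, because $S/I$ is faithful and finite locally free over $B_0/\fka$. Thus $B_1/B_0$ is a direct summand of $B_1/\fka$, and has depth at least $t-1$. It follows that $\depth B_0\ge t$. The same argument applies at each step of the chain.
\end{proof}

\section{Formal quotients}\label{sec5}

This section collects the elementary facts needed for Theorem \ref{C}.

\begin{setting}\label{geom}
For the rest of the paper, $k$ is a field of characteristic zero and $X$ is a quasi-projective $k$-scheme. In Sections \ref{sec5} and \ref{sec6}, $R$ is {\it a finite set-theoretic equivalence relation} on $X$. By this we mean a closed subscheme of $X\times X$ such that the projections $p_0,p_1:R\to X$ are finite, and $R(\Omega)$ is an equivalence relation on $X(\Omega)$ for every algebraically closed field $\Omega\supseteq k$. Neither $X$ nor $R$ is assumed to be reduced.
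\end{setting}

{\it The dimension} of a point is that of its closure. {\it The class} of $x\in X$ is the finite set $[x]=p_1(p_0^{-1}(x))$. The classes partition $X$, and the points of a class have the same dimension. A subset is {\it invariant} if it is a union of classes. {\it The saturation} $p_1(p_0^{-1}(T))$ of a closed subset $T$ is closed, invariant, and of the same dimension as $T$. Hence the classes contained in a given open set form an open set. A function $f$ is {\it invariant} if $p_0^*f=p_1^*f$; this depends on the scheme structure of $R$.

Let $\calO_{X,[x]}$ be the semi-local ring of $X$ at $[x]$, and let $\calO_{R,[x]}$ be that of $R$ at $p_0^{-1}[x]=p_1^{-1}[x]$. The projections give two finite homomorphisms $\calO_{X,[x]}\to\calO_{R,[x]}$, which extend to the completions.

\begin{defn}\leavevmode
\begin{enumerate}[$(1)$]
\item {\it The formal quotient exists at $x$} if $\widehat\calO_{X,[x]}$ is module-finite over the equalizer of its two maps to $\widehat\calO_{R,[x]}$. We denote the set of such points by $U$.
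\item An open set $W$ is {\it good} if it is invariant and affine, and $\calO(W)$ is module-finite over its ring of invariants $\calO(W)^R$.
\item {\it A geometric quotient} is a finite morphism $q:X\to Y$ of $k$-schemes such that $qp_0=qp_1$ and $\calO_Y$ is the sheaf of invariants in $q_*\calO_X$.
\end{enumerate}
\end{defn}

By the proof of \cite[Lemma 17]{K}, the geometric fibers of such a $q$ are the equivalence classes, and $(3)$ agrees with \cite[Definition 4]{K}. We need the following form of that argument.

\begin{lem}\label{fibers}
Let $B$ be a Noetherian ring, and let $S'\rightrightarrows C'$ be homomorphisms of module-finite $B$-algebras with equalizer $B$. Let $E\subseteq\Spec S'$ be a subset such that the two images of each point of $\Spec C'$ lie both in $E$ or both outside $E$. Then $E$ is a union of fibers of $\Spec S'\to\Spec B$.
\end{lem}

\begin{proof}
Let $\widehat B$ be the completion of $B$ at a prime $\q$. The ring $S'\otimes_B\widehat B$ is a product of local rings indexed by the fiber over $\q$. Let $e$ be the idempotent corresponding to the points of this fiber that lie in $E$. Its two images in $C'\otimes_B\widehat B$ coincide. By flatness, $e$ belongs to the local ring $\widehat B$, so it is $0$ or $1$.
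\end{proof}

\begin{lem}\label{good}
Let $W$ be a good open set, and set $A=\calO(W)^R$.
\begin{enumerate}[$(1)$]
\item $A$ is of finite type over $k$, the fibers of $W\to\Spec A$ are the classes, and $W\subseteq U$.
\item Every invariant affine open subset of $W$ is good.
\item A finite invariant set $F\subseteq W$ has a basis of neighborhoods of the form $W_h$ with $h\in A$.
\end{enumerate}
Moreover, $R$ has a geometric quotient if and only if $X$ is covered by good open sets. For affine $X$, this holds if and only if $X$ itself is good.
\end{lem}

\begin{proof}
Assertion $(1)$ follows from the Artin--Tate lemma, Lemma \ref{fibers}, and completion at the primes of $A$. Since $W\to\Spec A$ is closed, every invariant open subset of $W$ is the preimage of an open subset of $\Spec A$. Prime avoidance now gives $(3)$. For $(2)$, apply Chevalley's theorem: a Noetherian scheme with a finite surjective affine cover is affine.

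Taking invariants commutes with localization on $\Spec A$. Hence, if good open sets cover $X$, the set of classes, with the quotient topology and the sheaf of invariant functions, is a scheme and a geometric quotient. Conversely, the preimage of an affine open subset of a geometric quotient is good. If $X$ is affine, the quotient is affine by Chevalley's theorem.
\end{proof}

Two hypotheses will be carried through one induction, so we give them a common name.

\begin{defn}\label{unob}
A finite invariant set $F$ is {\it unobstructed} if either $F\subseteq U$, or every non-closed point whose closure meets $F$ belongs to $U$.
\end{defn}

\begin{lem}\label{inherit}
Let $F$ be unobstructed.
\begin{enumerate}[$(1)$]
\item For every finite morphism $\nu:X'\to X$, the set $\nu^{-1}(F)$ is unobstructed for $(\nu\times\nu)^{-1}(R)$.
\item $F$ remains unobstructed if $X$ is replaced by an invariant open neighborhood of $F$, or if $R$ is replaced by a closed subscheme with the same support.
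\end{enumerate}
\end{lem}

\begin{proof}
In $(1)$, the class of $x'$ is $\nu^{-1}[\nu(x')]$. Its completed semi-local ring is module-finite over $\widehat\calO_{X,[\nu(x')]}$, and invariants pull back to invariants. Thus the formal quotient exists on $\nu^{-1}(U)$. Moreover, $\nu$ preserves specializations and dimensions of points. In $(2)$, the rings of formal invariants are unchanged or enlarged.
\end{proof}

For a closed subscheme $Z$, invariant or not, we write $R|_Z=R\cap(Z\times Z)$. Lemma \ref{inherit} $(1)$ applies to this relation.

\section{Algebraization of formal quotients}\label{sec6}

Theorem \ref{C} will follow from the next statement.

\begin{prop}\label{main}
Every unobstructed finite invariant set has a good open neighborhood.
\end{prop}

We argue by induction on $\dim X$. The case of dimension zero is clear, since $\calO(X)$ is then finite-dimensional over $k$. Fix $d>0$, and assume until the end of the proof that Proposition \ref{main} holds in dimensions less than $d$. The first task is to reach the affine case.

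\begin{lem}\label{affine}
Suppose that $\dim X\le d$ and that $F$ is unobstructed. Then every open neighborhood of $F$ contains an invariant affine open neighborhood of $F$.
\end{lem}

\begin{proof}
We may replace $X$ by the largest invariant open subset of the given neighborhood, so it suffices to find one invariant affine neighborhood. Pull $R$ back to the normalization of $X_\red$. An invariant affine open subset of the normalization is the preimage of an invariant open subset of $X$, which is affine by Chevalley's theorem. Hence we may assume that $X$ is normal.

Let $X_d$ and $R_d$ be the reduced unions of the $d$-dimensional components of $X$ and $R$. By \cite[Lemma 28]{K}, normality implies that $R_d$ is a set-theoretic equivalence relation on $X_d$. Let $Z$ be the saturation of the union of $X\setminus X_d$ and the images of the other components of $R$, with its reduced structure. Then $\dim Z<d$, and every point of $R$ above $X\setminus Z$ lies in $R_d$. By induction, $F\cap Z$ has a good neighborhood $V$ in $Z$.

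Choose an affine open set $G\supseteq F$, and let $G'$ be its largest invariant open subset. By prime avoidance, there is $f\in\calO(G)$ with $F\subseteq G_f\subseteq G'$ and $G_f\cap Z\subseteq V$. By Lemma \ref{good} $(3)$, there is an invariant $h\in\calO(V)$ with
$$
F\cap Z\subseteq V_h\subseteq G_f\cap Z.
$$
Lift the restriction of $h$ to $G_f\cap Z$ to a function on $G_f$. Using prime avoidance again, we choose a lift that vanishes at no point of $F$. After multiplying $f$ by a numerator of this lift, we have $F\subseteq G_f\subseteq G'$ and $G_f\cap Z=V_h$.

Let $N\in\calO(G'\cap X_d)$ be the product, over the components of $R_d$, of the norms of $p_1^*f$ along $p_0$. It is regular because $X$ is normal. Its non-vanishing locus $W_d$ consists of the points whose $R_d$-class is contained in $G_f$. Thus $W_d$ is $R_d$-invariant, and it is a principal open subset of the affine scheme $G_f\cap X_d$.

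Set $W=W_d\sqcup(G_f\setminus X_d)$. This is an affine neighborhood of $F$. We have $W\cap Z=V_h$, because $V_h$ is invariant and contained in $G_f$. So $W\cap Z$ is $R$-invariant, while $W\setminus Z$ is $R$-invariant by the choice of $Z$.
\end{proof}

Suppose next that $X=\Spec S$ has dimension $d$. Write $R=\Spec C$, let $\iota_0,\iota_1:S\to C$ be the two maps, and set $\delta=\iota_0-\iota_1$. Let $Q$ and $C_Q$ be the semi-localizations of $S$ and $C$ at their points of dimension $d$. These rings are Artinian, and $C_Q=Q\otimes_SC$ for either $\iota_j$. Let
$$
Q^R=\Ker(\delta:Q\to C_Q),\qquad L=\Ker(\delta:Q_\red\to(C_Q)_\red).
$$
Consider the following condition at the generic points:
\begin{center}
$(\sharp)$\quad The map $Q^R\to L$ is surjective.
\end{center}
Under this condition, the problem reduces to a subscheme of smaller dimension.

\begin{lem}\label{reduce}
Suppose that $(\sharp)$ holds. Then there is a closed subscheme $Z\subseteq X$ with $\dim Z<d$ that has the following property. If an invariant affine open set $W$ contains all the points of dimension $d$, and $W\cap Z$ is good for $R|_Z$, then $W$ is good.
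\end{lem}

\begin{proof}
Let $\pi:S\to Q$ be the natural map. We first enlarge $\pi(S)$ to a ring with enough invariants.

Let $f\in S$. Over each field factor of $Q_\red$, take the characteristic polynomial of $\iota_1(f)$ acting on $(C_Q)_\red$, which is a $Q_\red$-module through $\iota_0$. As $k$ has characteristic zero, its image under a geometric point $\phi:Q\to\Omega$ is
$$
\prod_{(\phi,\psi)\in R(\Omega)}(T-\psi(f)).
$$
Multiplying by powers of $T$ to make the degrees equal, we obtain a monic polynomial $\chi_f\in Q_\red[T]$ with $\chi_f(f)=0$. The product formula shows that its coefficients lie in $L$. They are integral over $S$, because $C$ is module-finite over $S$.

Let $f$ run over finitely many algebra generators of $S$, and use $(\sharp)$ to lift the coefficients of the $\chi_f$ to $Q^R$. The lifts are still integral over $S$, and $\pi(S)$ is integral over the $k$-algebra that they generate. Let $S'\subseteq Q$ be generated by $\pi(S)$ and these lifts, and set $B=S'\cap Q^R$. Then $B$ is of finite type over $k$, and $S'$ is module-finite over both $S$ and $B$. Let $C'\subseteq C_Q$ be the subring generated by $\iota_0(S')$ and $\iota_1(S')$. It is a finitely generated $B$-module containing the image of $C$, and $\delta:S'\to C'$ is $B$-linear with kernel $B$.

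Choose $w\in S$, invertible in $Q$, that annihilates $S'/\pi(S)$ and $\Ker\pi$, and such that $\iota_0(w)$ and $\iota_1(w)$ annihilate $\Ker(C\to C_Q)$. By the Artin--Rees lemma, after replacing $w$ by a power we have
\begin{equation}\label{w}
wS'\subseteq\pi(S),\quad wS\cap\Ker\pi=0,\quad(\iota_0(w),\iota_1(w))C\cap\Ker(C\to C_Q)=0.
\end{equation}
The ring $B/(w^2S'\cap B)$ has dimension less than $d$, while the primes of $Q$ contract to primes of $B$ of dimension $d$. So some $b\in w^2S'\cap B$ is invertible in $Q$. Another application of the Artin--Rees lemma gives $m\ge1$ with
\begin{equation}\label{AR}
b^mC'\cap\delta(S')\subseteq b\,\delta(S').
\end{equation}
For $n\ge1$, set
$$
I_n=\{f\in wS\mid\pi(f)\in b^nS'\},\qquad K_n=\iota_0(I_n)C+\iota_1(I_n)C.
$$
By \eqref{w}, $\pi$ maps the ideal $I_n$ bijectively onto $b^nS'$. We take $Z=\Spec S/I_m$, which has dimension less than $d$.

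We treat the case $W=X$ first. Set $A=S^R$. The last equality in \eqref{w} shows that
\begin{equation}\label{test}
g\in S,\quad\pi(g)\in B,\quad\delta(g)\in K_1\quad\Longrightarrow\quad g\in A.
\end{equation}
Let $f\in S$ represent an invariant function on $Z$, so that $\delta(f)\in K_m$. Then $\delta(\pi(f))\in b^mC'$, and \eqref{AR} gives $\pi(f)\in B+bS'$. Write $f=g+h$ with $h\in I_1$ and $\pi(g)\in B$. Since $\delta(g)=\delta(f)-\delta(h)\in K_1$, we get $g\in A$ from \eqref{test}. Thus every invariant function on $Z$ is congruent modulo $I_1$ to an element of $A$.

As $Z$ is good, it follows that $S/I_1$ is a finitely generated $A$-module. So is $S/I_2$, because $I_1^2\subseteq I_2$. Finally, write $S'=\sum_jBs_j$, and choose $g_j\in I_1$ with $\pi(g_j)=bs_j$. Each element of $I_2$ has the form $\sum_jf_jg_j$ with $f_j\in I_1$ and $\pi(f_j)\in bB$. By \eqref{test}, each $f_j$ lies in $A$. Hence $I_2\subseteq\sum_jAg_j$, and $S$ is module-finite over $A$.

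For general $W$, let $W'\subseteq\Spec S'$ be its preimage. Every point of $\Spec C'$ maps to a point of $R$. By Lemma \ref{fibers}, $W'$ is therefore the preimage of an open set $W''\subseteq\Spec B$, which is affine by Chevalley's theorem. Replace $S,C,S',B,C'$ by
$$
\calO(W),\quad\calO(p_0^{-1}(W)),\quad\calO(W'),\quad\calO(W''),\quad C'\otimes_B\calO(W'').
$$
The rings $Q$ and $C_Q$ do not change. By flatness, $B$ is still the kernel of $\delta:S'\to C'$, the conditions \eqref{w} and \eqref{AR} still hold with the same $w,b,m$, and $I_m$ now defines $W\cap Z$. The case already treated applies.
\end{proof}

It remains to verify $(\sharp)$. This is where the formal quotients enter.

\begin{proof}[Proof of Proposition \ref{main}]
Let $F$ be unobstructed. By Lemma \ref{affine}, we may assume that $X=\Spec S$ and that every irreducible component of $R$ meets $p_0^{-1}(F)$. We may also assume that $\dim X=d$. Then every point of dimension $d$ specializes into $F$, so shrinking $X$ around $F$ changes neither $Q$ nor $C_Q$.

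Observe first that $(\sharp)$ implies the conclusion. Indeed, take $Z$ as in Lemma \ref{reduce}. By induction on dimension, $F\cap Z$ has a good neighborhood $V$ in $Z$. Lemma \ref{affine} provides an invariant affine neighborhood $W$ of $F$ with $W\cap Z\subseteq V$. Then $W\cap Z$ is good by Lemma \ref{good} $(2)$, and hence so is $W$.

We prove $(\sharp)$ by induction on the length of $C_Q$. If $C_Q$ is reduced, then $Q^R$ is the preimage of $L$, and there is nothing to prove. Otherwise, some prime $\fkP$ of $C$ of dimension $d$ is associated to the nilradical of $C$. Choose a nilpotent ideal $\n\cong C/\fkP$. Then $\n^2=0$, and $R^\flat=\Spec C/\n$ has the same support as $R$. By Lemma \ref{inherit} and induction, $(\sharp)$ holds for $R^\flat$. After shrinking $X$, we may thus assume that $S$ is module-finite over $D=S^{R^\flat}$.

The maps $\iota_0$ and $\iota_1$ agree on $D$ modulo $\n$. They therefore define the same $D$-module structure on $\n$, and $\delta:D\to\n$ is a derivation. Let $\p$ be the contraction of $\fkP$ to $D$. Since $\p\n=0$, the restriction of $\delta$ to $\p$ is $D$-linear. We obtain a derivation
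$$
\overline\delta:D/\p\to M=\n/\delta(\p)
$$
with values in a finitely generated $D/\p$-module.

\begin{claim*}
For every $\lambda\in\Hom_D(M,D/\p)$, the derivation $\partial=\lambda\overline\delta$ of $D/\p$ is zero.
\end{claim*}

\begin{proof}[Proof of Claim]
The point $p_0(\fkP)$ is not closed, and its closure meets $F$. In either case of Definition \ref{unob}, this closure contains a point $z\in U$. Let $\m\supseteq\p$ be the image of $z$ in $\Spec D$, and let $\widehat D$ be the completion of $D_\m$. The fiber over $\m$ is $[z]$, so $\widehat\calO_{X,[z]}=S\otimes_D\widehat D$. By flatness, the $R^\flat$-invariants of this ring form $\widehat D$. Its ring of $R$-invariants is consequently the kernel $H$ of the continuous extension
$$
\widehat\delta:\widehat D\to\n\otimes_D\widehat D.
$$
Since $z\in U$, the ring $\widehat D$ is integral over $H$.

Composing $\widehat\delta$ with $\lambda$ gives a derivation $\widehat\partial$ of $E=\widehat D/\p\widehat D$ that extends $\partial$ and kills the image of $H$. The ring $E$ is reduced, because $D$ is excellent. For each minimal prime $\q$ of $E$, the field $E_\q$ is algebraic over the subfield generated by the image of $H$. In characteristic zero, this forces the extension of $\widehat\partial$ to $E_\q$ to vanish. Hence $\widehat\partial=0$. As $D/\p$ embeds in $E$, we get $\partial=0$.
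\end{proof}

Every linear form on the vector space $M_\p$ is a scalar multiple of some $\lambda$. By the claim, $\overline\delta$ therefore vanishes after localization at $\p$. In other words, $\delta(D_\p)=\delta(\p D_\p)$ in $\n_\p$.

Let $D_Q$ be the product of the Artinian local rings of $D$ at its points of dimension $d$. By flatness, $D_Q=Q^{R^\flat}$, and this ring maps onto $L$ by $(\sharp)$ for $R^\flat$. Moreover, $Q^R$ is the kernel of the derivation $\delta:D_Q\to\n_\p$, which vanishes on all the factors other than $D_\p$. Thus each element of $D_Q$ differs from an element of $Q^R$ by an element of the nilpotent ideal $\p D_\p$. This proves $(\sharp)$, and with it the proposition.
\end{proof}

\begin{thm}\label{algebraization}
In Setting \ref{geom}, the set $U$ is an invariant open subset of $X$, and the restriction of $R$ to $U$ has a geometric quotient. The complement $X\setminus U$ is either empty or of positive dimension. In particular, the following conditions are equivalent.
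\begin{enumerate}[$(1)$]
\item $R$ has a geometric quotient.
\item The formal quotient exists at every closed point.
\item The formal quotient exists at every non-closed point.
\end{enumerate}
\end{thm}

\begin{proof}
The set $U$ is invariant by definition. For $x\in U$, the class $[x]$ is unobstructed. By Proposition \ref{main} it has a good neighborhood, which lies in $U$ by Lemma \ref{good}. So $U$ is open and is covered by good open sets, and hence has a geometric quotient.

If $X\setminus U$ consists of finitely many closed points, then it is unobstructed. It is then contained in a good open set, hence in $U$, and so it is empty. The equivalences follow from these assertions and Lemma \ref{good}.
\end{proof}

\begin{cor}
Let $k=\mathbb C$. Suppose that the analytic space $X^{\mathrm{an}}$ admits a finite holomorphic map $q$ to a complex space with $qp_0=qp_1$. Then $R$ has a geometric quotient in the category of schemes.
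\end{cor}

\begin{proof}
Completing the local rings of the target of $q$ verifies condition $(2)$ of Theorem \ref{algebraization}.
\end{proof}

\section{Quotients of surfaces and Koll\'ar's question}\label{sec7}

We now combine the two main theorems. In this section, equivalence relations are again scheme-theoretic: $R(T)$ is an equivalence relation on $X(T)$ for every $k$-scheme $T$.

\begin{thm}\label{surfaces}
Let $R$ be a finite equivalence relation on $X$. Suppose that the stalk of $p_{0*}\calO_R$ at every non-closed point is diagonalizable. Then $R$ has a geometric quotient. This applies to every $R$ if $\edim\calO_{X,x}\le1$ for all non-closed points $x$.
\end{thm}

\begin{proof}
Let $x$ be a non-closed point, and set $T=\Spec\calO_{X,[x]}$. Both $p_0^{-1}(T)$ and $p_1^{-1}(T)$ equal $\Spec\calO_{R,[x]}$. Hence $R\cap(T\times T)$ is a finite equivalence relation on $\calO_{X,[x]}$. It is diagonalizable, because no point of $T$ is closed in $X$. By Theorem \ref{descent}, $\calO_{X,[x]}$ is module-finite over its ring of invariants. After completion, this shows that the formal quotient exists at $x$, and Theorem \ref{algebraization} applies. The last assertion follows from Remark \ref{diag}.
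\end{proof}

\begin{cor}
Let $R$ be a finite equivalence relation on an integral normal quasi-projective variety $X$.
\begin{enumerate}[$(1)$]
\item There is an invariant open set $V$, whose complement has codimension at least two, such that $V/R$ exists and $R|_V=V\times_{V/R}V$. The one-dimensional local rings of $V/R$ are Arf.
\item If $\dim X\le2$, then $X/R$ exists, and the coordinate rings of its affine open subsets are strictly closed.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)$ The points at which $p_{0*}\calO_R$ is diagonalizable form an open set containing all the points of codimension at most one. Let $V$ be its largest invariant open subset. Theorem \ref{surfaces} gives the quotient. Apply Theorem \ref{descent} on the good open subsets of $V$, and Theorem \ref{galois} over the one-dimensional local rings of $V/R$.

$(2)$ The quotient exists by Theorem \ref{surfaces}. Let $\Spec S$ be a good open set, with $A=S^R$ and restricted relation $\Spec C$. Then $\overline A\subseteq S$, and the map $\overline A\otimes_A\overline A\to C$ shows that $A^*\subseteq A$.
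\end{proof}

\begin{rem}
Scheme-theoretic transitivity is needed in Theorem \ref{surfaces}, even on the affine plane. As in \cite[Example 9]{K}, take the union of the diagonal with the subscheme $y_0=y_1$, $y_0^2=0$, $x_1=x_0+y_0$. This is a finite set-theoretic equivalence relation, and all its invariants are constant on the line $y=0$.
\end{rem}

We end by showing that the condition on embedding dimensions is exact in the affine case.

\begin{thm}\label{classification}
Let $S$ be an algebra of finite type over a field $k$ of characteristic zero. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\edim S_\p\le1$ for every non-maximal prime ideal $\p$.
\item $S$ is module-finite over $S^R$ for every finite equivalence relation $R$ on $S$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ Use Theorem \ref{surfaces} and Lemma \ref{good}.

$(2)\Rightarrow(1)$ Suppose that $\p$ is a non-maximal prime with $\edim S_\p\ge2$. Choose $a,b\in\p$ that are linearly independent in $\p S_\p/\p^2S_\p$. Choose $y,t_1,\dots,t_e\in S$, with $e\ge0$, whose images give a Noether normalization of $S/\p$. Set $c=ay^2+by$, and write $f_j=\iota_j(f)$. Let $J\subseteq S\otimes S$ be generated by the differences $f_0-f_1$ for
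$$
f\in\{a,b,c,t_1,\dots,t_e\}\cup\p^2,
$$
together with the element
$$
g_{01}=y_0^4-y_1^4-a_0(y_0^3y_1^2-y_0^2y_1^3).
$$

The ideal $J$ is reflexive and symmetric. Modulo $J_{01}+J_{12}$, the elements $a_j,b_j,c_j$ do not depend on $j$, and $ay_j^2+by_j-c=0$ for $j=0,1,2$. By Cramer's rule, $a\Delta=0$, where $\Delta$ is the Vandermonde determinant of $y_0,y_1,y_2$. Now $g_{01}+g_{12}-g_{02}$ is $a$ times an alternating polynomial in $y_0,y_1,y_2$, so it is a multiple of $a\Delta$. Hence $J$ is transitive.

The resulting equivalence relation $R$ is finite. Indeed, $-g_{01}$ is monic in $y_1$, and $S$ is module-finite over $k[y,t_1,\dots,t_e]+\p^2$.

Let $K$ be the fraction field of $S/\p$, and let $\partial$ be the extension to $K$ of the derivation $\partial/\partial y$ of $k(y,t_1,\dots,t_e)$. We show that $\partial$ kills the image of every $f\in S^R$. Since $\partial y=1$, it will follow that $S$ is not integral over $S^R$.

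Let $\Omega$ be an algebraic closure of $K$, and let $\eta_1,\dots,\eta_4\in\Omega$ be the four roots of $T^4-y^4$. Choose $k$-embeddings $\phi_i:K\to\Omega$ that fix $t_1,\dots,t_e$ and send $y$ to $\eta_i$. We regard them also as maps on $S$. The sequence
$$
0\to\p S_\p/\p^2S_\p\to\Omega^1_{S/k}\otimes_SK\to\Omega^1_{K/k}\to0
$$
is exact, so $da,db,dy,dt_1,\dots,dt_e$ are linearly independent in its middle term. We can thus choose $k$-derivations $\alpha_i,\beta_i:S\to\Omega$ along $\phi_i$ that vanish on $y,t_1,\dots,t_e$ and satisfy
$$
\alpha_i(a)=\beta_i(b)=1,\qquad\alpha_i(b)=\beta_i(a)=0.
$$
Set $\gamma_i=\phi_i\circ\partial$. For $u,v,w\in\Omega$, consider the homomorphism
$$
\Phi_i(u,v,w)=\phi_i+\varepsilon(u\alpha_i+v\beta_i+w\gamma_i):\ S\to\Omega[\varepsilon]/(\varepsilon^2).
$$
It kills $\p^2$, and sends $a,b,y$ to $u\varepsilon$, $v\varepsilon$, $\eta_i+w\varepsilon$. Hence $\Phi_i(u,v,w)$ and $\Phi_j(u,v,w')$ are $R$-equivalent whenever
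$$
u(\eta_i+\eta_j)+v=0\quad\text{and}\quad4\eta_i^3w-4\eta_j^3w'=u(\eta_i^3\eta_j^2-\eta_i^2\eta_j^3).
$$
In that case they take the same value on $f$. The solutions with $u=v=0$ show that $\mu=\gamma_i(f)/(4\eta_i^3)$ does not depend on $i$. The solution with $u=1$ and $w'=0$ then gives, for all $i$ and $j$,
$$
\mu(\eta_i^3\eta_j^2-\eta_i^2\eta_j^3)=\alpha_j(f)-\alpha_i(f)-(\eta_i+\eta_j)\bigl(\beta_j(f)-\beta_i(f)\bigr).
$$
Multiply by $\eta_i^{-3}\eta_j^{-2}$ and sum over all $i$ and $j$. Because $\sum_i\eta_i^{-n}=0$ for $n=1,2,3$, every term on the right contributes zero, while the left side gives $16\mu$. Therefore $\mu=0$, and $\partial$ kills the image of $f$.
\end{proof}

\end{document}
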